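\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Np}{\mathcal{N}}
\newcommand{\No}{\mathcal{N}_{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Active SU(1,1) atom interferometry with an unknown atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an active atom interferometer the condensate that pumps the amplifiers also shifts their resonance. The dark fringe therefore moves with the atom number, and experiments post-select. We determine how far control of the pump phase can remove this dependence. Let the coupling lie anywhere in $[\kappa_-,\kappa_+]$, let $\Lambda=\kappa_+\kappa_-/(\kappa_+-\kappa_-)$, and let $T$ be the duration of spin exchange. For an undepleted pump, the best guaranteed sensitivity $1/\Delta\varphi$ is asymptotically $2\Lambda T$. It is $\Lambda T$ if all atom numbers share one dark fringe. We prove both limits for arbitrary control and attain them with $O(\log\Lambda T)$ pulses. The dark-fringe sequence is Heisenberg limited for every coupling in the window. We also prove that it remains accurate under the full $N$-atom Hamiltonian until a fixed fraction of the pump is converted. It thus reaches $\Delta\varphi=O(1/N)$ in the total atom number when $N$ is known only up to a constant factor, without post-selection and without inverting the interaction.
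\end{abstract}

\maketitle

\section{Introduction}

Forty years have passed since Yurke, McCall and Klauder proposed to replace the beam splitters of an interferometer by parametric amplifiers \cite{Yurke}. With $\Np$ particles between the amplifiers, their device reaches $(\Delta\varphi)^2=1/[\Np(\Np+2)]$ at the dark fringe, and only a mean population has to be recorded. Linnemann \emph{et al.} realised it with spin exchange in a Bose-Einstein condensate \cite{Linnemann16,Linnemann17}.

Their experiment shows two limitations. Only a few of the $N$ atoms sense the phase. In addition, collisions shift the fringe with $N$, and runs with $450$--$500$ atoms are selected for analysis \cite{Linnemann17}. The Heisenberg-limited part of the fringe has a width of order $1/\Np$, so the tolerated spread in atom number shrinks as the sensitivity grows.

The first limitation has been addressed by depleting the pump \cite{Gabbrielli,Kastner,Niezgoda}, by cyclic dynamics \cite{Liu}, and by adding passive beam splitters \cite{Szigeti,Mao}. In particular, Ref.~\cite{Gabbrielli} found Heisenberg scaling in $N$ numerically for a Poissonian condensate, with an inverted interaction in the readout. Slow ramps of the detuning \cite{Feldmann,Zhuang} and shortcuts to them \cite{Xin} offer further routes to entanglement. In optics, composite SU(1,1) sequences make the pair rate insensitive to detuning at low gain \cite{Erew,Kashani}. To our knowledge, neither the best sensitivity at a given number uncertainty nor a sequence attaining it has been found.

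Here we obtain both, and show that the optimal dark-fringe sequence also lifts the first limitation. We begin with the model and with the output of a general sequence. We then derive the limit, construct sequences that reach it, and bound the effect of pump depletion. The mathematical tools are classical. The limit is in the spirit of Fano's bound on broadband matching \cite{Fano}. Its proof is a variant of the Boole--Kolmogorov estimates for Hilbert transforms (see \cite{PSZ}) and is related to extremal properties of reflectionless Jacobi matrices \cite{Remling}. The sequences are discrete relatives of reflectionless potentials \cite{KayMoses}, and their first pulses follow from Darlington--de Branges synthesis \cite{Darlington,deBranges}.

\section{Model system: Spinor Bose-Einstein condensate}

We consider $N$ atoms in one spatial mode and set $\hbar=1$. All atoms start in the pump mode $m_F=0$, which is coupled to the side modes $\uparrow$ and $\downarrow$ by \cite{Law}
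\begin{equation}
\mathcal{H}_N=g\Big[\hat a_0^2\hat a_\uparrow^\dagger\hat a_\downarrow^\dagger+\text{h.c.}
+(\hat N_0-\tfrac12)(\hat N_\uparrow+\hat N_\downarrow)+N\Big]+q\,(\hat N_\uparrow+\hat N_\downarrow).
\label{eq:HN}
\end{equation}
The dynamics stays in the span of the states $\ket{n}$ with $n$ atoms in each side mode. We take $g>0$, since the other sign follows by complex conjugation. The coupling $\kappa=gN$ may depend on $N$ in any way, for instance through the mode volume. We assume only that it lies in a window $[\kappa_-,\kappa_+]$ with $0<\kappa_-<\kappa_+$, and we define
\begin{equation}
\Lambda=\frac{\kappa_+\kappa_-}{\kappa_+-\kappa_-}.
\end{equation}
A narrow window of relative width $\eta$ has $\Lambda\approx\kappa/\eta$.

For an undepleted pump, Eq.~\eqref{eq:HN} becomes the Hamiltonian of Ref.~\cite{Linnemann17},
\begin{equation}
\mathcal{H}=2\kappa\hat K_x+2(\kappa+q)\hat K_z ,
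\label{eq:H}
\end{equation}
with $\hat K_x=(\hat a_\uparrow^\dagger\hat a_\downarrow^\dagger+\text{h.c.})/2$ and $\hat K_z=\hat n+1/2$. The term $2\kappa\hat K_z$ is the collisional shift. We use Eq.~\eqref{eq:H} until Sec.~\ref{sec:depletion}.

A \emph{sequence} consists of a first stage $U_1$, the phase shift $\ee^{-\ii\varphi\hat K_z}$, a second stage $U_2$, and a measurement of the side-mode population. In each stage the control $q(t)$ is arbitrary and may include instantaneous imprints $\ee^{-\ii\theta\hat K_z}$ of the pump phase. The two stages together last for a time $T$. The control and the working phase $\varphi$ are the same for all $\kappa$.

We write $\Np$ and $\No$ for the mean side-mode populations after the first and second stage. The sensitivity $S(\kappa)=1/\Delta\varphi$ is obtained by error propagation on $\No$. It is evaluated at fixed $\kappa$, so our limit holds even if the atom number is revealed after each run.

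\section{Theoretical description}

\subsection{Coherent states and pulses}

Up to a global phase, the vacuum evolves through the states
\begin{equation}
\ket{\zeta}=\nu^{-1/2}\sum_{n\ge0}(-\bar\zeta)^n\ket{n},\qquad \nu=\frac{1}{1-|\zeta|^2},
\end{equation}
which contain $2(\nu-1)$ atoms on average. The Schr\"odinger equation reduces to
\begin{equation}
\dot\zeta=-\ii\kappa(1-\zeta)^2+2\ii q\zeta ,
\label{eq:riccati}
\end{equation}
and an imprint multiplies $\zeta$ by $\ee^{\ii\theta}$. We also use the coordinate $m=\ii(1-\zeta)/(1+\zeta)$ in the upper half plane, where the vacuum is $m=\ii$. All operations act on $m$ as real M\"obius maps. They preserve the hyperbolic distance, whose line element is $|\dd m|/\Im m$.

A \emph{pulse} of duration $\tau$ and axis $\theta$ is the operation $\ee^{-\ii\theta\hat K_z}\ee^{-\ii\mathcal{H}\tau}\ee^{\ii\theta\hat K_z}$ at $q=0$. This value of $q$ is the threshold of amplification for every $\kappa$. Integrating Eq.~\eqref{eq:riccati} shows that a pulse acts as
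\begin{equation}
\frac{1}{\xi-m}\;\to\;\frac{1}{\xi-m}+2\kappa\mu,\qquad
\xi=\tan\frac\theta2,\qquad \tau=(1+\xi^2)\mu .
\label{eq:pulse}
\end{equation}
For $\theta=\pi$ this reads $m\to m+2\kappa\tau$.

\subsection{Output fringe}

The Hamiltonian is real and symmetric in the Fock basis. The transpose $U_2^{\mathsf T}$ is therefore the second stage with its control played backwards. Let $U_1$ and $U_2^{\mathsf T}$ take the vacuum to $\ket{\zeta_1}$ and $\ket{\zeta_2}$. The output is empty with probability
\begin{equation}
P_0=\frac{(1-|\zeta_1|^2)(1-|\zeta_2|^2)}{|1-w|^2},\qquad w=\ee^{\ii\varphi}\zeta_1\zeta_2 .
\end{equation}
The output pair number is geometrically distributed, so $\No=2(1/P_0-1)$ and $S^2=(\partial_\varphi\ln P_0)^2/(1-P_0)$. This is also the Fisher information of the full count distribution. At $P_0=1$ it is defined by continuity.

We introduce $G=(1+w)/(1-w)$, which has positive real part. One finds $\partial_\varphi\ln P_0=-\Im G=-2\Im w/|1-w|^2$ and
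\begin{equation}
1-P_0=\frac{|\zeta_1|^2+|\zeta_2|^2-2\Re w}{|1-w|^2}\ge\frac{2(|w|-\Re w)}{|1-w|^2}.
\end{equation}
Hence $S^2\le2(|w|+\Re w)/|1-w|^2\le|G|^2$. Combined with $(\Im G)^2=S^2(1-P_0)$, this gives
\begin{equation}
S\le|G|,\qquad |\sin\arg G|\le\sqrt{1-P_0}.
\label{eq:SG}
\end{equation}

A \emph{mirror sequence} has $U_2=U_1^{\mathsf T}$. Its second stage repeats the pulses in reverse order with $\theta\to-\theta$. Then $\zeta_2=\zeta_1$, and we recover the ideal fringe \cite{Yurke,Gabbrielli} with an offset:
\begin{equation}
\No=2\Np(\Np+2)\sin^2\frac\psi2,\qquad
S^2=\Np(\Np+2)\,P_0\cos^2\frac\psi2,\qquad \psi=\varphi+2\arg\zeta_1 .
\label{eq:fringe}
\end{equation}
At $\varphi=0$, in terms of the coordinate $m$ of the probe state,
\begin{equation}
\Np+1=\frac{1+|m|^2}{2\Im m},\qquad
\No=2\Big(\frac{\Re m}{\Im m}\Big)^2,\qquad
S=\frac{\big|1-|m|^2\big|}{2|m|}.
\label{eq:mirror}
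\end{equation}
A common dark fringe thus arises if $m(\kappa)$ is small and imaginary throughout the window.

\subsection{Two periods of spin exchange}

The sequence of Ref.~\cite{Linnemann17} is resonant at one coupling $\kappa_c$, that is, $q=-\kappa_c$. At high gain $\zeta_1$ approaches the unit circle at $\Re\zeta_1=1-\kappa_c/\kappa$. Across a narrow window $\psi$ then varies by $2\eta$. Equation~\eqref{eq:fringe} implies $S\le|\cot(\psi/2)|$, so the guaranteed sensitivity saturates near $2/\eta$ however large $\Np$ becomes.

Two pulses at $q=0$ avoid this saturation. They give $-1/m=\ii+\kappa T$. With the best working phase, $S$ is asymptotically $\Lambda T$ at the edges of the window. However, they use $\Np=(\kappa T)^2/2$ atoms, so that $S\propto\sqrt{\Np}$. Neither sequence has Heisenberg scaling across a fixed window.

\section{Results}

\subsection{Limit on the sensitivity}

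\begin{theorem}\label{th:limit}
Consider any sequence of duration $T$. If $S\ge S_0$ on a measurable subset $E$ of the window, then
\begin{equation}
S_0\int_E\frac{\dd\kappa}{\kappa^2}\le2T(1+u)(1+2u),\qquad u=(2\Lambda T)^{-2/3}.
\label{eq:limit}
\end{equation}
In particular, $\min_\kappa S\le(2+o(1))\Lambda T$ as $\Lambda T\to\infty$. If $1-P_0\le\epsilon<1$ throughout the window, then
\begin{equation}
\min_\kappa S\le\Big(\frac{\pi}{2\arccos\epsilon^{1/4}}+o(1)\Big)\Lambda T .
\label{eq:limitdark}
\end{equation}
\end{theorem}
Equation~\eqref{eq:limit} is the exchange rate between sensitivity and the width of a post-selection window. The prefactor in Eq.~\eqref{eq:limitdark} tends to one as the fringe becomes dark.

For the proof we continue Eq.~\eqref{eq:riccati} to $\Im\kappa>0$, where the collisional term acts as a damping. With $p=1-\zeta$ we have $\bar\zeta p^2=p/\nu-|p|^2$. The control drops out of the growth rate of $\nu$:
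\begin{equation}
\dot\nu=2\nu^2\Im(\kappa\bar\zeta p^2)
\le2|\kappa|\,\nu|p|-2\Im\kappa\,(\nu|p|)^2
\le\frac{|\kappa|^2}{2\Im\kappa}.
\label{eq:growth}
\end{equation}
Thus $\zeta_1$ and $\zeta_2$ stay in the unit disc, and they depend analytically on $\kappa$. Their parameters $\nu_1,\nu_2$ obey $|w|\le(|\zeta_1|^2+|\zeta_2|^2)/2\le1-2/(\nu_1+\nu_2)$. In the variable $x=-1/\kappa$, for which $\Im x=\Im\kappa/|\kappa|^2$, we obtain
\begin{equation}
|G(x)|\le\frac{1+|w|}{1-|w|}\le\nu_1+\nu_2-1\le1+\frac{T}{2\Im x}.
\label{eq:Gbound}
\end{equation}

It remains to return to real couplings. The window is an $x$-interval with some centre $x_c$ and half width $D=1/(2\Lambda)$. The set $E$ has length $|E|=\int_E\dd\kappa/\kappa^2$ in this variable. Let $V\ge0$ be bounded, continuous and superharmonic in the right half plane. Then $V(G/S_0)$ is superharmonic for $\Im x>0$ and continuous up to the real axis, except at $x=0$. If it is at least $V_0$ on $E$, the minimum principle gives
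\begin{equation}
V\big(G(x_c+\ii y)/S_0\big)\ge\frac{V_0}{\pi}\int_E\frac{y\,\dd x}{(x-x_c)^2+y^2},\qquad y>0 .
\label{eq:poisson}
\end{equation}

First take $V(z)=\min\{1,\frac2\pi\arg\frac{1+\ii z}{1-\ii z}\}$. It equals one for $|z|\ge1$, so $V_0=1$ by Eq.~\eqref{eq:SG}. It also satisfies $V(z)\le4|z|/\pi$. Equations~\eqref{eq:Gbound} and \eqref{eq:poisson} yield
\begin{equation}
\frac{4}{\pi S_0}\Big(1+\frac{T}{2y}\Big)\ge\frac{y|E|}{\pi(y^2+D^2)} .
\end{equation}
The choice $y=(TD^2)^{1/3}$ gives Eq.~\eqref{eq:limit}.

For the dark fringe take $V(z)=\Re\arcsin z$. This function is harmonic off the ray $[1,\infty)$ and takes its maximum $\pi/2$ on the ray, so it is superharmonic. It obeys
\begin{equation}
\sin V=\frac{2\Re z}{|z+1|+|z-1|}\le|z| .
\end{equation}
For $|z|\ge1$ the denominator is at most $2|z|(1+|\sin\arg z|)^{1/2}$, because $|z+t|+|z-t|$ increases with $t\ge0$. Hence $\cos^2V\le|\sin\arg z|$ there. By Eq.~\eqref{eq:SG} we may take $V_0=\arccos\epsilon^{1/4}$ on the whole window, and
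\begin{equation}
\frac{1}{S_0}\Big(1+\frac{T}{2y}\Big)\ge\sin\Big(\frac{2V_0}{\pi}\arctan\frac Dy\Big).
\end{equation}
The choice $y=\sqrt{DT}$ gives Eq.~\eqref{eq:limitdark} and completes the proof.

\subsection{Optimal pulse sequence}

Both constants are attained.

\begin{theorem}\label{th:seq}
Fix the window and $\epsilon>0$. For all sufficiently large $T$ there are two mirror sequences, each of duration at most $T$ and with $O(\log\Lambda T)$ pulses, that satisfy at $\varphi=0$ and for every $\kappa$ in the window, respectively,
\begin{align}
&\text{(a)}\quad \No\le\epsilon,\qquad S^2\ge(1-\epsilon)\,\Np(\Np+2),\qquad S\ge(1-\epsilon)\Lambda T;\nonumber\\
&\text{(b)}\quad S\ge(2-\epsilon)\Lambda T .\nonumber
\end{align}
\end{theorem}
The first stage consists of a matching section of fixed length, followed by a chain of pulses given in closed form. We describe the chain first and complete the proof in Sec.~\ref{sec:sens}.

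Choose $h,\bar\kappa>0$ such that the \emph{design interval} $(\bar\kappa\tanh\frac h2,\,\bar\kappa\coth\frac h2)$ contains the closed window. Its parameter $\Lambda'=\frac12\bar\kappa\sinh h$ can be made arbitrarily close to $\Lambda$. We label the couplings by an angle,
\begin{equation}
\kappa=\frac{\bar\kappa\sinh h}{\cosh h-\cos\alpha},\qquad0<\alpha<\pi .
\end{equation}
On the window, $\sin\alpha$ is bounded away from zero. For $r>0$, $\sigma\ge0$ and $s_j=\sigma+jh$ we define
\begin{align}
\xi_j&=r\,[\,j\sinh h+\cosh s_j\sinh s_{j+1}\,],\qquad
\mu_j=\frac{1}{2\bar\kappa r\cosh s_j\cosh s_{j+1}},\label{eq:chain}\\
m_j(\kappa)&=r\,[\,j\sinh h+\cosh s_j\sinh(s_j+\ii\alpha)\,].
\end{align}
The pulse $(\xi_j,\mu_j)$ does not depend on $\kappa$, yet it maps $m_{j+1}(\kappa)$ exactly to $m_j(\kappa)$. To see this, put $a=(h+\ii\alpha)/2$. The addition theorems give
\begin{equation}
\xi_j-m_j=2r\cosh s_j\cosh(s_j+a)\sinh\bar a,\qquad
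\xi_j-m_{j+1}=-2r\cosh s_{j+1}\cosh(s_j+a)\sinh a ,
\end{equation}
together with $\cosh s_{j+1}\sinh a+\cosh s_j\sinh\bar a=\cosh(s_j+a)\sinh h$ and $2|\sinh a|^2=\cosh h-\cos\alpha$. Therefore
\begin{equation}
\frac1{\xi_j-m_j}-\frac1{\xi_j-m_{j+1}}
=\frac{\sinh h}{r\cosh s_j\cosh s_{j+1}(\cosh h-\cos\alpha)}=2\kappa\mu_j ,
\end{equation}
which is Eq.~\eqref{eq:pulse}.

We apply the pulses in the order $j=L-1,\dots,0$. They become geometrically longer while their axes converge. The chain ends in
\begin{equation}
m_0=r\cosh\sigma\,\sinh(\sigma+\ii\alpha),\qquad|m_0|\le r\cosh^2\sigma .
\label{eq:m0}
\end{equation}
For $\sigma=0$ this is $\ii r\sin\alpha$, which is imaginary for all couplings. If we fix $R>0$ and set $r=4R\,\ee^{-2s_L}$, the required initial state $m_L$ tends to $R\,\ee^{\ii\alpha}$ uniformly as $L\to\infty$.

\subsection{Matching to the vacuum}

The matching section has to prepare $R\,\ee^{\ii\alpha}$ approximately, for some $R$. We use the following form of the synthesis in Refs.~\cite{Darlington,deBranges}.

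\begin{lemma}\label{lem:synth}
Let $A,B$ be polynomials in $\kappa$ of degree at most $d$, with $\Im(A\bar B)=1$ for real $\kappa$. Suppose that $m=A/B$ is analytic with $\Im m>0$ for $\Im\kappa\ge0$, and that $m(0)=\ii$. Then at most $d$ pulses prepare $m(\kappa)$ from the vacuum for all $\kappa$.
\end{lemma}
To prove this, let $d\ge1$ be the larger of the two degrees. The coefficient of $\kappa^{2d}$ in $\Im(A\bar B)$ vanishes, so the top coefficients of $A$ and $B$ are linearly dependent over the reals. An imprint acts as a real rotation of the pair $(A,B)$, and we choose it such that $\deg B<\deg A$. A rational map of the upper half plane into itself grows at most linearly, with positive slope. Hence $m=2\kappa\tau+m'$ with $\tau>0$ and $m'$ bounded.

On the real axis $\Im m'=\Im m>0$, and so $\Im m'>0$ in the half plane. The pair $(A-2\kappa\tau B,B)$ therefore satisfies the hypotheses with degree $d-1$. Undoing the rotation, we have split off one pulse. Repeating the step leaves a constant, which is $m(0)=\ii$. This proves the lemma and yields the pulses by polynomial division.

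The variable $v=(\kappa/\bar\kappa)\sinh h-\cosh h$ maps the design interval onto $(-1,1)$. We take the Taylor polynomials of $(1-v^2)^{-1/2}$ and the Cauchy transforms of their reciprocals,
\begin{equation}
p_d(v)=\sum_{k=0}^{d}\binom{2k}{k}\Big(\frac v2\Big)^{2k},\qquad
f_d(v)=\frac1\pi\int_{-\infty}^{\infty}\frac{\dd v'}{p_d(v')\,(v'-v)},\qquad\Im v>0 .
\end{equation}
By the residue theorem $f_d=A/B$ with $\deg A<\deg B=d$. The zeros of $B$ lie in the lower half plane, and $|B|^2=p_d$ on the real axis. There $\Im f_d=1/p_d$, so $\Im(A\bar B)=1$.

As $d\to\infty$, $1/p_d$ decreases to $\sqrt{1-v^2}$ for $|v|<1$ and to zero for $|v|>1$. The convergence holds in $L^1$. It also holds uniformly, with first derivatives, on compact sets that avoid $\pm1$. On such sets $f_d$ therefore converges uniformly to the Cauchy transform $f$ of the semicircle. We have $f=-v+\ii\sqrt{1-v^2}$ on the window, and $f=\ee^{-h}$ at $\kappa=0$.

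Now let $M(f)=(\ee^hf-1)/(\ee^h-f)$. Since $\cos\alpha=(1+v\cosh h)/(v+\cosh h)$, we find $M(f)=-\ee^{-\ii\alpha}$ on the window. At $\kappa=0$ we have $M(f)=0$. Write $X_d+\ii Y_d$ for the value of $M(f_d)$ at $\kappa=0$, and set
\begin{equation}
m(\kappa)=\frac{Y_d}{X_d-M(f_d)} .
\end{equation}
This is a real M\"obius image of $f_d$ with $m(0)=\ii$, so Lemma~\ref{lem:synth} applies. Dilations are isometries and $X_d\to0$. Hence the distance between $m$ and $Y_d\,\ee^{\ii\alpha}$ tends to zero uniformly on the window. For any accuracy $\epsilon'>0$ we can thus fix $d$ and take $R=Y_d$.

\subsection{Phase sensitivity}\label{sec:sens}

Pulses preserve distances, so the matching error does not grow along the chain. For large $L$ the state after pulse $j$ lies within $2\epsilon'$ of $m_j$. In particular, this holds for the probe state and $m_0$.

The durations follow from a telescoping sum, $\sum_j\mu_j=(\tanh s_L-\tanh\sigma)/(4\Lambda'r)$. Moreover, $\xi_j$ and $1/\mu_j$ are both of order $r\ee^{2s_j}\le4R$, so $\sum_j\xi_j^2\mu_j$ is bounded as $L\to\infty$. Including the matching section and the mirrored stage,
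\begin{equation}
T=\frac{1-\tanh\sigma}{2\Lambda'r}+O(1).
\end{equation}
The number of pulses is at most $2(L+d)=O(\log\Lambda T)$. Every sufficiently large $T$ can be reached. Indeed, lowering $h$ in the chain by at most $h/L$ moves $r$ continuously between its values for $L$ and $L-1$. This changes $\alpha$ and $\Lambda'$ only by $O(1/L)$.

Equations~\eqref{eq:mirror} and \eqref{eq:m0} now give, as $T\to\infty$,
\begin{equation}
S\ge\frac{\ee^{-2\epsilon'}-o(1)}{2r\cosh^2\sigma}
=\big(\ee^{-2\epsilon'}-o(1)\big)(1+\tanh\sigma)\,\Lambda'T .
\end{equation}
A large $\sigma$ yields statement (b). For $\sigma=0$ the probe lies within $2\epsilon'$ of the imaginary axis, so $\No\le2\sinh^2 2\epsilon'$. By Eq.~\eqref{eq:fringe}, $P_0$ and $\cos^2(\psi/2)$ are then close to one, which yields statement (a). This proves Theorem~\ref{th:seq}. The probe population of sequence (a) is
\begin{equation}
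\Np=\big(1+O(\epsilon')+o(1)\big)\frac{\Lambda'T}{\sin\alpha}.
\label{eq:pop}
\end{equation}

For narrow windows the matching section can be omitted. With $\sigma=0$ and $r=1/\cosh^2(hL)$, the required initial state is $m_L=rL\sinh h+\tanh(hL)\cos\alpha+\ii\sin\alpha$. Its distance $\rho$ from the vacuum obeys $\sinh^2(\rho/2)=|m_L-\ii|^2/(4\sin\alpha)$, and the chain alone gives $\No\le2\sinh^2\rho$. For large $hL$ this is small near $\alpha=\pi/2$. A design interval several times wider than the window thus gives an entirely explicit sequence, at the cost of a constant factor in $T$.

\subsection{Pump depletion}\label{sec:depletion}

We now run sequence (a) with the full Hamiltonian~\eqref{eq:HN}. Below, $C$ denotes constants that depend only on $\epsilon$ and $\kappa_+/\kappa_-$.

\begin{theorem}\label{th:exact}
For every $N\ge20$ whose coupling lies in the window, the exact probe state $\Psi$ of sequence (a) satisfies, up to a global phase,
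\begin{equation}
\|\Psi-\ket{\zeta_1}\|\le C\,\Np/N .
\label{eq:norm}
\end{equation}
Moreover, for every $\epsilon>0$ there is a $c>0$ with the following property for all large $N_-$. One sequence and one working phase give
\begin{equation}
1/\Delta\varphi\ge(1-\epsilon)\,\Np,\qquad\Np\ge cN_-,
\label{eq:HL}
\end{equation}
under the exact dynamics, for every $N\ge N_-$ whose coupling lies in the window. It suffices to record whether the output is empty.
\end{theorem}
If $N/N_-$ is bounded, this is Heisenberg scaling in the total atom number.

Consider first a pulse with $\theta=0$, and use the basis $(-1)^n\ket n$. The ideal state has amplitudes $c_n\propto(1-\bar p)^n$, where $p=1-\zeta$. For weights $b_n$ with $b_{-1}=0$ define
\begin{equation}
(\mathcal{L}_bc)_n=b_n(c_n-c_{n+1})+b_{n-1}(c_n-c_{n-1}).
\end{equation}
At $q=0$ we have $\mathcal{H}=\mathcal{L}_b$ with $b_n=\kappa(n+1)$. For $n\le N/4$,
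\begin{equation}
\mathcal{H}_N=\mathcal{L}_{b-e}+\mathcal{R},\qquad e_n=g(n+1)(2n+\tfrac12).
\end{equation}
The remainder $\mathcal{R}$ is tridiagonal. Its diagonal is $g/2$, and its off-diagonal entries are
\begin{equation}
g(n+1)\Big[N-2n-\tfrac12-\sqrt{(N-2n)(N-2n-1)}\Big]=O(g).
\end{equation}

Let $\chi_n=\chi(n/N)$, where $\chi$ is a smooth cutoff equal to $1$ below $1/8$ and to $0$ above $1/5$. Then
\begin{equation}
\mathcal{H}_N\chi-\chi\mathcal{H}=-\chi\mathcal{L}_e+[\mathcal{L}_{b-e},\chi]+\mathcal{R}\chi .
\end{equation}
With $k_n=(b_n-e_n)(\chi_{n+1}-\chi_n)$, the first two terms are determined for $n\ge1$ by
\begin{align}
(\mathcal{L}_ec)_n&=\big[(e_n-e_{n-1})\,\bar p-e_n\bar p^{\,2}\big]c_{n-1},\\
([\mathcal{L}_{b-e},\chi]c)_n&=-k_n(c_{n+1}-c_{n-1})-(k_n-k_{n-1})\,c_{n-1}.
\end{align}
At $n=0$ these expressions are replaced by $e_0\bar pc_0$ and $0$. We have $|k_n|\le Cg(n+1)$, $|k_n-k_{n-1}|\le Cg$ and $|c_{n+1}-c_{n-1}|\le2|p||c_{n-1}|$. The geometric distribution gives $\|(\hat n+2)^lc\|\le C\nu^l$ for $l=1,2$. Since imprints commute with $\chi$, we obtain for any axis
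\begin{equation}
\|(\mathcal{H}_N\chi-\chi\mathcal{H})c\|\le Cg(1+Q)^2,\qquad
Q=\nu\,|\zeta-\ee^{\ii\theta}|=\frac{|\ii+m|}{2|\ii+\xi|}\,\frac{|m-\xi|}{\Im m},
\label{eq:residual}
\end{equation}
where both Hamiltonians are rotated to that axis.

In the resonant sequence $Q$ grows like $\Np$, and this estimate is useful only for $\Np\ll\sqrt N$. In our sequence $Q$ stays bounded. For the fixed matching section this holds by compactness. At both ends of chain pulse $j$, the state is a bounded distance from $m_{j+1}$ or $m_j$. There $|m-\xi_j|\le Cr\ee^{2s_j}$ and $\Im m\ge r\ee^{2s_j}/C$.

During the pulse, $z=1/(\xi_j-m)$ moves along a horizontal segment. The ratio $|m-\xi_j|/\Im m=|z|/\Im z$ is therefore largest at one end, where it is at most $C$. Also $|m-\xi_j|\le1/\Im z\le Cr\ee^{2s_j}\le C$, so $m$ is bounded. Thus $Q\le C$ throughout.

Integrating Eq.~\eqref{eq:residual} over time (Duhamel's formula) gives $\|\Psi-\chi c\|\le CgT$. By Eq.~\eqref{eq:pop}, $gT=\kappa T/N\le C\Np/N$. The cutoff costs $\|(1-\chi)c\|\le8\|\hat nc\|/N\le C\Np/N$. This proves Eq.~\eqref{eq:norm}.

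The second stage needs no further estimate. Since $\mathcal{H}_N$ is real and symmetric, the exact probability of an empty output is $|\sum_n\Psi_n^2\ee^{-\ii n\varphi}|^2$. Put $\delta=\|\Psi-c\|$, and recall that $\Psi_n=0$ for $n>N/2$. Then $\sum_n|\Psi_n^2-c_n^2|\le2\delta$ and
\begin{equation}
\sum_nn\,|\Psi_n^2-c_n^2|\le2\delta\|\hat nc\|+\frac N2\delta^2+\frac2N\|\hat nc\|^2\le C\frac{\Np^2}{N}.
\end{equation}
Uniformly in $\varphi$, the exact $P_0$ therefore differs from the ideal one by $O(\Np/N)$, and its derivative by $O(\Np^2/N)$. The same sum shows that the exact probe population is $\Np[1+O(\Np/N)]$.

Finally we choose the parameters. We fix the design interval, so that $\Np/(\Lambda T)$ lies between two positive constants by Eq.~\eqref{eq:pop}. We work at $\varphi=\beta/(\Lambda T)$ with a small $\beta>0$, and take $\epsilon'$ so small that $|2\arg\zeta_1|\le\varphi/2$. The ideal $1-P_0$ is then of order $\beta^2$ and bounded away from zero on the window. Recording only whether the output is empty gives, ideally,
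\begin{equation}
\frac1{(\Delta\varphi)^2}=\frac{(\partial_\varphi P_0)^2}{P_0(1-P_0)}=\Np(\Np+2)\,P_0^2\cos^2\frac\psi2 .
\end{equation}
This exceeds $(1-\epsilon)\Np^2$ for small $\beta$ and large $T$. With $\beta$ and $\epsilon'$ fixed, depletion changes it by a relative amount $O(\Lambda T/N)$. Taking $\Lambda T$ to be a small fixed multiple of $N_-$ proves Eq.~\eqref{eq:HL}.

\subsection{Experimental requirements}

The sequences need only a fixed detuning and imprints of the pump phase, both of which were used in Ref.~\cite{Linnemann17}. For an undepleted pump, Eq.~\eqref{eq:fringe} is the ideal fringe at every coupling, so detection noise can still be reduced by averaging. Theorem~\ref{th:exact} assumes more, namely that an empty output is recognised in a single run.

The price of robustness is time. For $\kappa=2\pi\times20\,$Hz and a $10\%$ window, a dark fringe with $S=100$ takes $T\approx80\,$ms to leading order, given a large enough pump. The resonant sequence saturates near $S=20$ in the same window. Heisenberg scaling in $N$ takes a time of order $1/g$.

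Our model neglects atom loss, which will matter on these time scales. It also assumes that imprints and interrogation are short, so that collisional shifts during them spread the phase by much less than $1/\Np$. Theorems~\ref{th:seq} and \ref{th:exact} are asymptotic, and we have not optimised the matching section or the fraction $c$.

\section{Conclusion}

We have found the best sensitivity that an active atom interferometer with an undepleted pump can guarantee when its atom number is unknown. It grows linearly in time, as $2\Lambda T$ in general and as $\Lambda T$ on a common dark fringe. A logarithmic number of pulses attains either value.

The dark-fringe sequence extends the Heisenberg-limited operation described in Ref.~\cite{Linnemann17} from a single coupling to any fixed window of couplings. It keeps the state close to the axis of each pulse, which also suppresses the nonlinear correction from the pump. As a result, a fixed fraction of all atoms can sense the phase.

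Theorem~\ref{th:limit} does not cover an inverted interaction, such as the swap between $F=1$ and $F=2$ proposed in Ref.~\cite{Linnemann17}, or feed-forward from a prior measurement of $N$. Within the undepleted model it shows that some such extra resource is needed to beat the linear law. Whether deep depletion, as in the cyclic interferometer \cite{Liu}, can do so across a fixed window is not settled here.

\end{document}
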